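\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\begin{document}

\title{Bianchi $\mathrm{VI}_{h}$ and $\mathrm{III}$ models. Self-similar solutions as global attractors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every expanding Bianchi $\mathrm{VI}_{h}$ model with $h<0$, in vacuum or with a
non-tilted perfect fluid with $2/3<\gamma\leq2$, converges at late times to a single self-similar
solution, and we identify the limit. The metric need not be diagonal and the data need not be small.
Type $\mathrm{III}$ and the exceptional type $\mathrm{VI}_{-1/9}^{\ast}$ are included. In particular we
prove the conjecture of Hewitt, Horwood and Wainwright on the future attractor of the exceptional
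models. The proof rests on three explicit monotone functions. We apply the result to models with
time-varying $G$ and $\Lambda$. Finally we give a self-similar string model with time-varying
constants, whose existence had been denied.
\end{abstract}
\maketitle

\section{Introduction.}

Self-similar (SS) cosmologies are very special solutions. They matter because general solutions are
expected to approach them. Belinch\'on \cite{B} computed diagonal SS solutions of Bianchi types
$\mathrm{VI}$ and $\mathrm{III}$ for a perfect fluid, for vacuum and for time-varying $G$ and
$\Lambda$, taking self-similarity as a hypothesis. Here we remove that hypothesis, and also the
diagonal form of the metric. We show that the field equations force self-similarity at late times.

Much is known about this question; see \cite{WE} for a review. Type $\mathrm{VI}_{0}$, which is of
class A, was treated by Wainwright and Hsu \cite{WH}. For type $\mathrm{VI}_{h}$ with $h<0$, Collins
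\cite{Co} analysed the diagonal models, which form a plane system. Hewitt and Wainwright \cite{HW}
wrote the non-exceptional class B models as a dynamical system, found its equilibria and their local
stability, and obtained global results that include the vacuum case. Horwood et al.\ \cite{HHTW}
noted that, outside the vacuum subcase, asymptotic self-similarity in class B had no complete proof,
for lack of a monotone function.

For $h=-1/9$ there is an additional shear degree of freedom. These exceptional models are as general
as those of types $\mathrm{VIII}$ and $\mathrm{IX}$, and \cite{HW} does not cover them, even in
vacuum. Hewitt \cite{He} studied a three-dimensional invariant subset of their five-dimensional state
space. Hewitt, Horwood and Wainwright \cite{HHW} found the local sinks of the full system and
conjectured from numerical evidence that they are the future attractors (Conjecture 4.1 of
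\cite{HHW}). The later work on tilted models \cite{T1,T2} uses local stability and numerical
experiments. In studies of the initial singularity, monotone functions have been found for fluids
stiffer than radiation \cite{OG} and for some invariant subsets of the vacuum models \cite{LU}. We
know of no earlier proof of the conjecture. Theorem \ref{main} below proves it, and also settles the
non-exceptional fluid models for every $h<0$.

Section II contains the field equations and the variables used in the proofs. In section III we list
the SS solutions and state the theorem. Sections IV and V prove it for the non-exceptional and the
exceptional models. Sections VI and VII concern time-varying constants, and section VIII gives the
conclusions.

\section{The metrics and the field equations.}

We consider the general spatially homogeneous metric
\begin{equation}
ds^{2}=-dt^{2}+g_{ab}(t)\theta^{a}\theta^{b},\qquad
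\theta^{1}=e^{-mz}dx,\quad\theta^{2}=e^{nz}dy,\quad\theta^{3}=dz,
\end{equation}
with $m\neq\pm n$. It is of type $\mathrm{VI}_{h}$ with $h=-(m-n)^{2}/(m+n)^{2}<0$, and $h=-1$ is type
$\mathrm{III}$. The source is a perfect fluid with velocity $\partial_{t}$, density $\rho\geq0$ and
pressure $(\gamma-1)\rho$. Until section VI we take $8\pi G=1$ and $\Lambda=0$. We write
\begin{equation}
\delta=\tfrac{1}{2}(3\gamma-2),\qquad\kappa=2-\delta,\qquad\nu=-\frac{1}{3h}.
\end{equation}
We assume $2/3<\gamma\leq2$, so that $\delta>0$ and $\kappa\geq0$. In vacuum $\gamma$ plays no role and
we set $\gamma=2$.

Let $\ell$ be the mean scale factor, $H=d\ln\ell/dt>0$ the Hubble scalar and $\Omega=\rho/3H^{2}$. A
prime denotes $d/d\tau$ with $\tau=\ln\ell$, and the deceleration parameter $q$ is defined by
$H'=-(1+q)H$.

\subsection{Hubble-normalized variables.}

The field equations give
\begin{align}
\Sigma_{+}' & =(q-2)\Sigma_{+}-2\tilde{N}+3\Sigma_{2}^{2}, & A' & =(q+2\Sigma_{+})A,\nonumber\\
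\Delta' & =2(q+\Sigma_{+}-1)\Delta+(2\tilde{\Sigma}-2\tilde{N}-\Sigma_{2}^{2})N_{+}, &
N_{+}' & =(q+2\Sigma_{+})N_{+}+6\Delta,\label{hn}\\
\Omega' & =2(q-\delta)\Omega, & & \nonumber
\end{align}
where $A>0$, $\tilde{N}=N_{+}^{2}/3+\nu A^{2}$,
$\Sigma^{2}=\Sigma_{+}^{2}+\tilde{\Sigma}+\Sigma_{2}^{2}$, $q=2\Sigma^{2}+\delta\Omega$, and
\begin{equation}
\tilde{\Sigma}\tilde{N}=\Delta^{2}+\Sigma_{+}^{2}A^{2},\qquad
\Sigma^{2}+A^{2}+\tilde{N}+\Omega=1. \label{hc}
\end{equation}
A model is \emph{non-exceptional} if $\Sigma_{2}=0$. In that case these are the equations of
\cite{HW} with $\tilde{A}=A^{2}$; see also \cite{Ra}.

A model is \emph{exceptional} if $\Sigma_{2}\neq0$. This requires $h=-1/9$, i.e.\ $\nu=3$. The
equations, (2.2) and (2.8) of \cite{HHW}, are then those above for $\Sigma_{+}$ and $A$, together with
\begin{align}
\Sigma_{-}' & =(q-2)\Sigma_{-}-\sqrt{3}\,\Sigma_{2}^{2}+2\sqrt{3}\,(\Sigma_{\times}^{2}-N_{-}^{2}+A^{2}), &
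\Sigma_{2}' & =(q-2-3\Sigma_{+}+\sqrt{3}\,\Sigma_{-})\Sigma_{2},\nonumber\\
\Sigma_{\times}' & =(q-2-2\sqrt{3}\,\Sigma_{-})\Sigma_{\times}-8N_{-}A, &
N_{-}' & =(q+2\Sigma_{+}+2\sqrt{3}\,\Sigma_{-})N_{-}+6\Sigma_{\times}A, \label{ex}
\end{align}
and the constraint $(\Sigma_{+}+\sqrt{3}\,\Sigma_{-})A=\Sigma_{\times}N_{-}$. They give (\ref{hn}) and
(\ref{hc}) on setting
\[
N_{+}=\sqrt{3}\,N_{-},\qquad\Delta=\Sigma_{-}N_{-}+\sqrt{3}\,A\Sigma_{\times},\qquad
\tilde{\Sigma}=\Sigma_{-}^{2}+\Sigma_{\times}^{2}.
\]
No information is lost, because the constraint implies
\begin{equation}
\tilde{N}\Sigma_{-}=N_{-}\Delta-\sqrt{3}\,A^{2}\Sigma_{+},\qquad
\tilde{N}\Sigma_{\times}=\sqrt{3}\,A\Delta+N_{-}A\Sigma_{+}. \label{inv}
\end{equation}
By (\ref{hc}) all these variables are bounded, so solutions exist for all $\tau$. Since $H$ decreases,
$\tau\rightarrow\infty$ corresponds to $t\rightarrow\infty$.

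\subsection{Curvature-normalized variables.}

We define
\begin{equation}
u=\frac{1+\Sigma_{+}}{A},\quad k=-\frac{\Sigma_{+}}{\nu A},\quad
\sinh\psi=\frac{N_{+}}{\sqrt{3\nu}\,A},\quad p=\frac{\Delta}{\nu A^{2}\cosh\psi},\quad
r=\frac{\Omega}{A^{2}},\quad s=\frac{\Sigma_{2}^{2}}{A^{2}},
\end{equation}
and abbreviate
\[
C=\cosh^{2}\psi,\qquad T=\tanh\psi,\qquad\zeta=1/C=1-T^{2},\qquad E=p^{2}+C+\zeta k^{2}.
\]
Then
\begin{equation}
1/A=u+\nu k,\qquad\tilde{N}=\nu A^{2}C,\qquad\tilde{\Sigma}=\nu A^{2}(p^{2}+\zeta k^{2}), \label{back}
\end{equation}
and in the exceptional case (\ref{inv}) gives $\Sigma_{-}=\sqrt{3}\,A(pT+\zeta k)$.

Let $d\eta=A\,d\tau$, and let a dot denote $d/d\eta$. Using $2-q=2A^{2}+2\tilde{N}+\kappa\Omega$ in the
first equation, we obtain
\begin{align}
\dot{u} & =2-2u^{2}+\kappa r+3s,\label{eu}\\
\dot{k} & =2C-2uk-s,\label{ek}\\
\dot{\psi} & =2\sqrt{3\nu}\,p,\label{epsi}\\
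\dot{p} & =-2up+2\sqrt{3\nu}\,T(\zeta k^{2}-C)-sT,\label{ep}\\
\dot{r} & =2Jr,\qquad J:=\kappa\nu k-\delta u,\label{er}\\
\dot{s} & =2(-2u+9k+3\zeta k+3pT)s, \label{es}
\end{align}
where $s=0$ unless $\nu=3$. The second relation in (\ref{hc}) becomes
\begin{equation}
u^{2}+2\nu uk=1+\nu E+r+s. \label{con}
\end{equation}
The state space is given by (\ref{con}) with $r,s\geq0$ and $u>0$. The last inequality holds because
$|\Sigma_{+}|<1$.

We shall use the following standard facts. The future limit set $\mathcal{L}$ of a bounded forward
orbit is non-empty, compact, connected and invariant in both time directions. A continuous function
which is monotone along the orbit is constant on $\mathcal{L}$. If $\mathcal{L}$ is a single point,
the orbit converges to it.

\section{The self-similar solutions.}

Equilibrium points correspond to spacetimes with a proper homothety \cite{WE}. We need the following
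ones, all of which are known \cite{WE,HHW}.

\begin{enumerate}
\item The vacuum \emph{plane waves}: $u=1$, $k=C$, $p=r=s=0$, with $\psi$ arbitrary.

\item The \emph{Collins solution}:
\begin{equation}
\psi=p=s=0,\qquad u^{2}=\kappa\nu/\delta,\qquad k=1/u,\qquad r=2(u^{2}-1)/\kappa. \label{col}
\end{equation}
It exists when $\kappa\nu>\delta$, that is when
\[
\gamma<\gamma_{h}:=\frac{2(1-h)}{1-3h}.
\]
It has $q=\delta$ and $\Omega=\frac{3}{4}[2-\gamma+h(3\gamma-2)]$. Its metric is
\[
ds^{2}=-dt^{2}+t^{2a_{1}}e^{-2mz}dx^{2}+t^{2a_{2}}e^{2nz}dy^{2}+t^{2}dz^{2},\qquad
a_{1,2}=\frac{2-\gamma\pm\sqrt{-h}\,(3\gamma-2)}{2\gamma},
\]
with $(m,n)=\sqrt{\kappa/3\delta}\,(1-a_{2},1-a_{1})$. The perfect fluid solutions of \cite{B} belong
to this family.

\item For $h=-1/9$, the arc
\begin{equation}
\psi=p=0,\qquad u=6k,\qquad k^{2}=\frac{2-s}{12},\qquad r=\frac{30-27s}{4},\qquad
0\leq s\leq\frac{10}{9}. \label{arc}
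\end{equation}
For $\gamma=10/9$ its interior points are the \emph{Wainwright solutions}. The end point $s=10/9$ is
an equilibrium for every $\gamma$. It is the vacuum \emph{Robinson--Trautman solution}, also named
after Collinson and French, with $\Sigma_{+}=-1/3$, $\Sigma_{2}^{2}=5/27$ and $A^{2}=1/6$.
\end{enumerate}

\begin{theorem}\label{main}
Let $h<0$ and $2/3<\gamma\leq2$. For every expanding non-tilted model of type $\mathrm{VI}_{h}$, the
Hubble-normalized variables converge to a single equilibrium point as $t\rightarrow\infty$. The limit
is as follows.
\begin{center}
\upshape
\begin{tabular}{|l|l|l|}\hline
Model & Matter & Limit\\\hline\hline
non-exceptional & $\rho>0$ and $\gamma<\gamma_{h}$ & the Collins solution\\\hline
non-exceptional & $\rho=0$ or $\gamma\geq\gamma_{h}$ & a plane wave\\\hline
exceptional & $\rho>0$ and $\gamma<10/9$ & the Collins solution\\\hline
exceptional & $\rho>0$ and $\gamma=10/9$ & a Wainwright solution\\\hline
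exceptional & $\rho=0$ or $\gamma>10/9$ & the Robinson--Trautman solution\\\hline
\end{tabular}
\end{center}
\end{theorem}

By (\ref{inv}) and (\ref{back}), it is enough to show that $\eta\rightarrow\infty$ and that the
solution of (\ref{eu})--(\ref{es}) converges.

Conjecture 4.1 of \cite{HHW} consists of the last three rows, together with the statement that fluid
models with $0<\gamma\leq2/3$ tend to the flat Friedmann model. That statement is known for
$\gamma<2/3$ (Theorem 8.2 of \cite{WE}), and it is elementary for $\gamma=2/3$. In that case
$\Omega'=4\Sigma^{2}\Omega$, so $\Sigma=0$ on the limit set in the Hubble-normalized variables. The
equation for $\Sigma_{+}$ then gives $\tilde{N}=0$ there, hence $A=0$ and $\Omega=1$. Theorem
\ref{main} therefore completes the proof of the conjecture.

\section{Non-exceptional models.}

In this section $s=0$ and $\nu>0$ is arbitrary.

\subsection{A monotone function.}

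Define
\begin{equation}
E_{\pm}=E\pm2k=p^{2}+\zeta(C\pm k)^{2},\qquad
R=\tfrac{1}{4}\left(\sqrt{E_{+}}+\sqrt{E_{-}}\right)^{2}.
\end{equation}
The quantities $E_{\pm}$ are analogous to the null energy densities in the light-cone estimates for
Gowdy spacetimes \cite{Mo}. The function $R$ is the larger root of $X^{2}-EX+k^{2}$. At $X=C$ this
polynomial equals $-Cp^{2}$. Hence
\begin{equation}
R\geq C,\qquad R\geq|k|,\qquad2R\geq E,\qquad\text{and}\qquad R=C\ \Rightarrow\ p=0. \label{Rb}
\end{equation}

The first lemma is the inequality $1+\Sigma_{+}\geq A$ (compare \cite{HW}).

\begin{lemma}\label{l1}
We have $u\geq1$, with equality only at the plane waves.
\end{lemma}

\begin{proof}
The constraint (\ref{con}) can be written as
\[
u^{2}-1=r+\tfrac{\nu}{2}\left[(1+u)E_{-}+(1-u)E_{+}\right].
\]
If $0<u\leq1$, the left side is non-positive and every term on the right is non-negative. So $u=1$ and
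$r=E_{-}=0$, which gives $p=0$ and $k=C$.
\end{proof}

\begin{lemma}\label{l2}
Along an orbit which is not a plane wave, $E_{+}E_{-}$ vanishes only at isolated times. At all other
times
\begin{equation}
\dot{R}=-\frac{4(R-C)(uR-k)}{\sqrt{E_{+}E_{-}}},\qquad uR-k>0. \label{Rdot}
\end{equation}
In particular $R$ is non-increasing along every orbit.
\end{lemma}

\begin{proof}
The plane waves are equilibria, so on any other orbit $u>1$ at all times. Then $uR>k$ by (\ref{Rb}). If
$E_{\pm}=0$, then $p=0$ and $k=\mp C$. At such a time the derivative of $k\pm C$ is $2C(1\pm u)\neq0$,
so the zero is isolated.

From (\ref{ek})--(\ref{ep}) we get $\dot{E}=-4u(E-C)+4k$. Differentiating $R^{2}-ER+k^{2}=0$ and using
$ER=R^{2}+k^{2}$ gives
\begin{align*}
(2R-E)\dot{R}=R\dot{E}-2k\dot{k} & =-4u(R^{2}+k^{2}-CR)+4kR-4kC+4uk^{2}\\
& =-4(R-C)(uR-k).
\end{align*}
Since $2R-E=\sqrt{E_{+}E_{-}}$, this is (\ref{Rdot}). The function $R$ is continuous, so the isolated
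times do not affect its monotonicity.
\end{proof}

\subsection{The late-time limit.}

We now prove the first two rows of Theorem \ref{main}.

\emph{Step 1. The orbit is bounded.} Let $R_{0}$ be the initial value of $R$. By (\ref{Rb}) and Lemma
\ref{l2}, the variables $\psi$, $k$ and $p$ are bounded to the future. The constraint gives
$r\leq u^{2}+2\nu R_{0}u$, and so
\[
\dot{u}\leq2-\delta u^{2}+2\kappa\nu R_{0}u.
\]
Since $\delta>0$, both $u$ and $r$ are bounded. Thus $A=1/(u+\nu k)$ is bounded away from zero and
$\eta\rightarrow\infty$.

\emph{Step 2. The limit set.} On $\mathcal{L}$ the function $R$ has a constant value $R_{\infty}\geq1$.
We have $R=C$ on $\mathcal{L}$. This holds directly at the plane waves, and by (\ref{Rdot}) and
continuity on the other orbits. Therefore $C=R_{\infty}$ and $p=0$ on $\mathcal{L}$.

Suppose $R_{\infty}>1$. Then $T\neq0$ on $\mathcal{L}$, and (\ref{ep}) gives $k^{2}=C^{2}$. So $k$ is
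constant and (\ref{ek}) gives $uk=C$, whence $k=C$ and $u=1$. Only two plane waves have
$C=R_{\infty}$, and $\mathcal{L}$ is connected. So $\mathcal{L}$ is a single plane wave.

Suppose $R_{\infty}=1$. Then $\psi=p=0$ and $|k|\leq1$ on $\mathcal{L}$. The set
$\mathcal{L}_{0}=\mathcal{L}\cap\{r=0\}$ is compact and invariant. If it is not empty, then
$0=\dot{u}=2-2u^{2}$ at a point of $\mathcal{L}_{0}$ where $u$ is largest. By Lemma \ref{l1},
$\mathcal{L}_{0}$ then consists of the plane wave with $\psi=0$.

In both cases $\mathcal{L}$ contains at most one point with $r=0$, and such a point is a plane wave.
This recovers the known vacuum result.

\emph{Step 3. The case $\kappa\nu\leq\delta$.} By Step 2 we may assume $R_{\infty}=1$. Take a point of
$\mathcal{L}$ where $r$ is largest, so that $\dot{r}=0$ there. If $r>0$ at this point, then
$u>1\geq|k|$ and $J<0$, which contradicts (\ref{er}). So $r=0$ on $\mathcal{L}$, and $\mathcal{L}$ is a
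single plane wave.

\emph{Step 4. The case $\kappa\nu>\delta$, $r>0$.} We first show that $r$ is bounded away from zero to
the future. Otherwise, by taking times at which $r$ reaches a new minimum, we find
$\eta_{i}\rightarrow\infty$ with $r(\eta_{i})\rightarrow0$ and $J(\eta_{i})\leq0$. A subsequence of the
corresponding states converges to a point of $\mathcal{L}$ with $r=0$ and $J\leq0$. By Step 2 this
point is a plane wave. But there $J=\kappa\nu C-\delta>0$, a contradiction.

Hence $r>0$ on $\mathcal{L}$, and Step 2 gives $\psi=p=0$ on $\mathcal{L}$. Also $k>0$ on
$\mathcal{L}$, because $uk=1$ at a point where $k$ is smallest. We are left with the plane system of
\cite{Co}, for which we give a short direct argument. Put
\[
a=\frac{\kappa\nu-\delta}{2}>0,\qquad d=u+ak>0,\qquad
\varepsilon=\frac{2a}{\kappa\nu+\delta a}\in(0,1).
\]
From (\ref{eu}), (\ref{ek}) and (\ref{con}) we have on $\mathcal{L}$
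\[
\dot{d}=-2ud+\kappa(u^{2}+2\nu uk-\nu k^{2})=(u-k)J.
\]
Moreover $\varepsilon d-(u-k)=(1-\varepsilon)J/\delta$. So $Z_{0}=r^{\varepsilon/2}/d$ satisfies
\[
\frac{\dot{Z}_{0}}{Z_{0}}=\frac{(1-\varepsilon)J^{2}}{\delta\,d}\geq0 .
\]
It follows that $J=0$ on the forward orbit of a maximum point of $Z_{0}|_{\mathcal{L}}$, and on the
backward orbit of a minimum point. On such a half orbit $d$, $J$ and $r$ are constant, hence so are $u$
and $k$. It is an equilibrium with $uk=1$ and $J=0$, so it is the point (\ref{col}). The maximum and
the minimum are therefore equal. Every point of $\mathcal{L}$ is then a maximum point, and
$\mathcal{L}$ is the Collins point. \hfill$\square$

\section{Exceptional models.}

In this section $\nu=3$ and $s>0$. Lemma \ref{l2} no longer applies, and we construct two other
functions. Like the known monotone functions of class A \cite{WH,WE,HU}, they are essentially a product
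of powers divided by an expression linear in the expansion and the shear. The new feature is that this
expression contains $\Delta$ and has coefficients which depend on $\psi$.

\subsection{The common denominator.}

Let
\[
\bar{\delta}=\min\{\delta,2/3\},\qquad\bar{\kappa}=2-\bar{\delta},\qquad
\Gamma=\frac{3}{3-\bar{\delta}^{2}}\leq\frac{27}{23}.
\]
Note that $\delta=2/3$ means $\gamma=10/9$. Put
\begin{equation}
j=kT,\qquad K=kT^{2},\qquad v=pT,\qquad d=u+(3-2\bar{\delta})k,
\end{equation}
so that $kK=j^{2}$ and $kv=jp$. Define
\begin{equation}
D=u+(3-2\bar{\delta}\zeta)k+\tfrac{1}{2}\bar{\delta}v=d+2\bar{\delta}K+\tfrac{1}{2}\bar{\delta}v.
\end{equation}

\begin{lemma}\label{l3}
We have $1/3<AD<5/3$ and $\dot{D}=-2uD+Q-\Pi$, where
\begin{align}
Q & =\bar{\kappa}\left(d^{2}+4\bar{\delta}dk-12k^{2}/\Gamma\right)+3\bar{\kappa}(j^{2}-p^{2})
+3\bar{\delta}\zeta(j^{2}+8jp+p^{2}),\label{Q}\\
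\Pi & =(\delta-\bar{\delta})r+\left(2-3\bar{\delta}+\tfrac{5}{2}\bar{\delta}T^{2}\right)s\geq0.
\label{Pi}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{back}), $AD=1+\bar{\delta}A(v/2-2\zeta k)$. By (\ref{hc}), $|Ak|\leq1/3$ and
$|Ap|\leq1/\sqrt{3}$. The bounds follow from $\bar{\delta}\leq2/3$ and
$\frac{1}{2\sqrt{3}}+\frac{2}{3}<1$.

Equations (\ref{epsi}) and (\ref{ep}) give
\begin{equation}
\dot{\zeta}=-12\zeta v,\qquad\dot{v}=-2uv+6\zeta(j^{2}+p^{2})-6(C-1)-sT^{2}. \label{aux}
\end{equation}
Therefore
\begin{align*}
\dot{D}+2uD & =2+\kappa r+3s+(3-2\bar{\delta}\zeta)(2C-s)+24\bar{\delta}\zeta jp
+3\bar{\delta}\zeta(j^{2}+p^{2})-3\bar{\delta}(C-1)-\tfrac{1}{2}\bar{\delta}sT^{2}\\
& =\bar{\kappa}(1+3C+r+s)+3\bar{\delta}\zeta(j^{2}+8jp+p^{2})-\Pi.
\end{align*}
By (\ref{con}), $1+3C+r+s=u^{2}+6uk-3k^{2}+3(j^{2}-p^{2})$. Finally
$u^{2}+6uk-3k^{2}=d^{2}+4\bar{\delta}dk-12k^{2}/\Gamma$.
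\end{proof}

Consequently, if $Z=M/D$ with $M>0$, and we put $L=\dot{M}/M+2u$, then
\begin{equation}
D\,\dot{Z}/Z=F+\Pi,\qquad F:=DL-Q. \label{ZF}
\end{equation}
We now choose $M$ so that $F\geq0$.

\subsection{A monotone function for $\gamma\leq10/9$.}

\begin{lemma}\label{l4}
Let $0<\delta\leq2/3$, $r>0$ and $b=\kappa\delta/(3-\delta^{2})\in(0,1)$. For
\begin{equation}
Z_{1}=\frac{r^{(1-b)/2}\,C^{b/8}}{D}
\end{equation}
we have $F\geq0$, with equality only if $\psi=p=0$ and $u=3\kappa k/\delta$.
\end{lemma}

\begin{proof}
Here $\bar{\delta}=\delta$, $b=\kappa\delta\Gamma/3$ and $1-b=(3-2\delta)\Gamma/3$. By (\ref{er}) and
(\ref{aux}),
\[
L=(1-b)(3\kappa k-\delta u)+\tfrac{3}{2}bv+2u=\kappa\Gamma\left(d+\tfrac{1}{2}\delta v\right).
\]
Hence $DL=\kappa\Gamma[d^{2}+\delta d(2K+v)+\delta^{2}(Kv+v^{2}/4)]$. Put $\xi=\delta d-6k/\Gamma$.
Since $\Gamma-1=\Gamma\delta^{2}/3$, we have
\[
\Gamma d^{2}-\left(d^{2}+4\delta dk-12k^{2}/\Gamma\right)=\tfrac{1}{3}\Gamma\xi^{2},\qquad
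\Gamma\delta d(2K+v)=\Gamma\xi(2K+v)+12j^{2}+6jp.
\]
It follows that
\[
F=\kappa\Gamma\left[\tfrac{1}{3}\xi^{2}+\xi(2K+v)+\delta^{2}\left(Kv+\tfrac{1}{4}v^{2}\right)\right]
+3\kappa(3j^{2}+2jp+p^{2})-3\delta\zeta(j^{2}+8jp+p^{2}).
\]
We complete the square in $\xi$, and multiply the middle term by $1=\zeta+T^{2}$. Using $Tj=K$, $Tp=v$
and $\Gamma(3-\delta^{2})=3$, we obtain
\begin{align}
F={} & \tfrac{1}{3}\kappa\Gamma\left(\xi+3K+\tfrac{3}{2}v\right)^{2}
+3\kappa\left[(3-\Gamma)K^{2}+Kv+\tfrac{3}{4}v^{2}\right]\nonumber\\
& +3\zeta\left[(3\kappa-\delta)j^{2}+2(\kappa-4\delta)jp+(\kappa-\delta)p^{2}\right].
\end{align}
The form in $(K,v)$ is positive definite because $3(3-\Gamma)>1$. The form in $(j,p)$ is positive
definite because $\kappa\geq2\delta$ and
\[
(3\kappa-\delta)(\kappa-\delta)-(\kappa-4\delta)^{2}=2\kappa^{2}+4\kappa\delta-15\delta^{2}
\geq\delta^{2}>0.
\]
So $F\geq0$. If $F=0$, then $j=p=0$, hence $K=v=0$ and $\xi=0$. Then $6k/\Gamma=\delta d=\delta D>0$,
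and $j=0$ forces $\psi=0$. The relation $\xi=0$ is $u=3\kappa k/\delta$.
\end{proof}

\subsection{A monotone function for $\gamma\geq10/9$ and for vacuum.}

\begin{lemma}\label{l5}
Let $\delta\geq2/3$ and $r\geq0$. For
\begin{equation}
Z_{2}=\frac{1}{D}\left(\frac{s}{\cosh\psi}\right)^{5/46}\exp\left(\frac{T^{2}}{12}\right)
\end{equation}
we have $F\geq0$, with equality only if $\psi=p=0$ and $u=6k$.
\end{lemma}

\begin{proof}
Now $\bar{\delta}=2/3$, $\bar{\kappa}=4/3$, $\Gamma=27/23$ and $d=u+5k/3$. Also $D=d+w$ with
$w=(4K+v)/3$. By (\ref{epsi}) and (\ref{es}), the logarithmic derivative of $s/\cosh\psi$ is
$2(-2u+12k-3K)$. By (\ref{aux}), the derivative of $T^{2}/12$ is $\zeta v$. Put $Y=D-23k/3$. Then
\[
L=\frac{36d-15K}{23}+\zeta v=12k+\frac{36Y-63K-12v}{23}+\zeta v.
\]
Substituting $D=Y+23k/3$ and $d=Y-w+23k/3$, we find
\begin{align*}
DL & =92k^{2}+24Yk-21j^{2}-4jp+\tfrac{23}{3}\zeta jp+\tfrac{1}{23}Y(36Y-63K-12v)+\zeta Yv,\\
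Q & =92k^{2}+24(Y-w)k+\tfrac{4}{3}(Y-w)^{2}+4(j^{2}-p^{2})+2\zeta(j^{2}+8jp+p^{2}).
\end{align*}
Since $24wk=32j^{2}+8jp$, the difference is
\[
F=(7j^{2}+4jp+4p^{2})-\zeta\left(2j^{2}+\tfrac{25}{3}jp+2p^{2}\right)-\tfrac{4}{27}(4K+v)^{2}
+\frac{48Y^{2}+Y(169K+gv)}{207},
\]
where $g=76+207\zeta\in(76,283]$. We multiply the first term by $1=\zeta+T^{2}$ and complete the square
in $Y$. With $B=125K^{2}+76Kv+104v^{2}$ the result is
\begin{equation}
F=\zeta\left(5j^{2}-\tfrac{13}{3}jp+2p^{2}\right)+\frac{16}{69}\left(Y+\frac{169K+gv}{96}\right)^{2}
+\frac{1}{27}\left[B-\frac{(169K+gv)^{2}}{1472}\right].
\end{equation}
The first form is positive definite because $(13/3)^{2}<40$. The form $B$ is positive definite, with
determinant $125\cdot104-38^{2}=11556$. The Cauchy--Schwarz inequality for $B$ gives
\[
(169K+gv)^{2}\leq\frac{104\cdot169^{2}-76\cdot169\,g+125g^{2}}{11556}\,B
\leq\frac{104\cdot169^{2}+125\cdot283^{2}}{11556}\,B\leq1124\,B.
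\]
As $1124<1472$, we have $F\geq0$. If $F=0$, then $j=p=0$, hence $K=v=0$ and $Y=0$. Then
$23k/3=D=d>0$. This gives $u=6k$ and $k>0$, and $j=0$ forces $\psi=0$.
\end{proof}

\subsection{The late-time limit.}

We now prove the last three rows of Theorem \ref{main}. Let $Z=Z_{1}$ if $\delta<2/3$, and $Z=Z_{2}$ if
$\delta\geq2/3$. By our convention the vacuum models belong to the second case. By (\ref{ZF}) and
Lemmas \ref{l3}--\ref{l5}, $Z$ is positive and non-decreasing.

Since $AD>1/3$ and $1\leq C\leq A^{-2}$, we have
\begin{equation}
Z_{1}\leq3\,\Omega^{(1-b)/2}A^{3b/4},\qquad Z_{2}\leq3e^{1/12}\,|\Sigma_{2}|^{5/23}A^{18/23}.
\label{prop}
\end{equation}
So $A$ is bounded away from zero to the future. Hence $\eta\rightarrow\infty$, and by (\ref{hc}) all the
variables $u,k,\psi,p,r,s$ are bounded.

On $\mathcal{L}$ the function $Z$ is a positive constant, so it is smooth near $\mathcal{L}$, and
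$F=\Pi=0$ on $\mathcal{L}$. By Lemmas \ref{l4} and \ref{l5}, on $\mathcal{L}$ we have
\[
\psi=p=0,\qquad u=\vartheta k,\qquad k>0,\qquad\text{where }\vartheta=3\bar{\kappa}/\bar{\delta}.
\]
Invariance of $\mathcal{L}$ gives $\dot{u}=\vartheta\dot{k}$. This relation and the constraint read
\begin{equation}
2+\kappa r+3s=\vartheta(2-s),\qquad(\vartheta^{2}+6\vartheta-3)k^{2}=4+r+s. \label{fin}
\end{equation}

If $\delta<2/3$, then $\Pi=0$ gives $s=0$. Now (\ref{fin}) determines $r$ and $k$ uniquely, and the
solution is the Collins point (\ref{col}).

If $\delta>2/3$, then $\Pi=0$ gives $r=0$. With $\vartheta=6$, (\ref{fin}) gives $s=10/9$ and
$k^{2}=2/27$. This is the Robinson--Trautman point.

If $\delta=2/3$, then (\ref{fin}) says that $\mathcal{L}$ lies in the arc (\ref{arc}). On this arc
\[
Z_{2}=\frac{3}{23}\,s^{5/46}\left(\frac{12}{2-s}\right)^{1/2},
\]
which is strictly increasing in $s$. So $\mathcal{L}$ is a single point, with $s>0$. For this value of
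$\delta$ the function $Z_{1}$ is also non-decreasing, and (\ref{prop}) shows that $\Omega$ has a
positive limit. The limit is therefore an interior point of the arc. This completes the proof of
Theorem \ref{main}. \hfill$\square$

\section{Perfect fluid models with time-varying constants.}

As in \cite{B}, consider the equations
\[
R_{ij}-\tfrac{1}{2}R^{c}{}_{c}\,g_{ij}=8\pi G(t)T_{ij}-\Lambda(t)g_{ij},\qquad\nabla^{i}T_{ij}=0,
\]
with $G>0$, for a non-tilted fluid of density $\rho>0$ and pressure $\omega\rho$. They leave one
function of time free, so a further relation is needed before one can speak of attractors. In the SS
solutions of \cite{B}, both $\Lambda$ and $G\rho$ are proportional to $t^{-2}$. We keep only their
proportionality,
\begin{equation}
\Lambda=8\pi\beta G\rho,\qquad\beta>-1\ \text{constant},
\end{equation}
and make no assumption on $g_{ab}(t)$.

The total source is then a perfect fluid with density $\mu=8\pi(1+\beta)G\rho$ and index
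\[
\gamma=\frac{1+\omega}{1+\beta}.
\]
If $2/3<\gamma\leq2$, Theorem \ref{main} applies, and \emph{every expanding solution is asymptotically
self-similar}. Let $q_{\infty}$ and $\Omega_{\infty}$ be the limits of $q$ and $\mu/3H^{2}$. From
$d(H^{-1})/dt=1+q$ we get $tH\rightarrow1/(1+q_{\infty})$. The two conservation laws give
$\mu\propto\ell^{-3\gamma}$ and $\rho\propto\ell^{-3(1+\omega)}$, so $G\propto\ell^{3\beta\gamma}$.
Hence
\begin{equation}
\frac{d\ln G}{d\ln t}\rightarrow\frac{3\beta\gamma}{1+q_{\infty}},\qquad
t^{2}\Lambda\rightarrow\frac{3\beta\,\Omega_{\infty}}{(1+\beta)(1+q_{\infty})^{2}}.
\end{equation}
When the limit is the Collins solution these become
\[
\frac{d\ln G}{d\ln t}\rightarrow2\beta,\qquad
t^{2}\Lambda\rightarrow\frac{\beta\,[2-\gamma+h(3\gamma-2)]}{(1+\beta)\gamma^{2}}.
\]
In this range the power laws of \cite{B} describe all solutions at late times. When the limit is a
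vacuum solution, $t^{2}\Lambda\rightarrow0$ instead.

\section{A string model with time-varying constants.}

Section VIII of \cite{B} concludes that there is no SS massive string model with time-varying $G$ and
$\Lambda$. The following example shows that there is one. Take
\[
ds^{2}=-dt^{2}+t^{2}\left(e^{-2mz}dx^{2}+e^{2mz}dy^{2}+dz^{2}\right),
\]
with $\omega=0$ and strings of tension density $\lambda$ along $\partial_{z}$. The field equations of
that section reduce to
\[
\frac{3-m^{2}}{t^{2}}=8\pi G\rho+\Lambda,\qquad\frac{1-m^{2}}{t^{2}}=\Lambda,\qquad
\frac{1+m^{2}}{t^{2}}=8\pi G\lambda+\Lambda,
\]
\[
\frac{d\rho}{dt}+\frac{3\rho}{t}=\frac{\lambda}{t},\qquad\frac{d\Lambda}{dt}=-8\pi\rho\frac{dG}{dt}.
\]
All five hold for
\begin{equation}
m^{2}=\frac{1}{2},\qquad\rho=2\lambda=\rho_{0}t^{-5/2},\qquad G=\frac{t^{1/2}}{4\pi\rho_{0}},\qquad
\Lambda=\frac{1}{2t^{2}}.
\end{equation}
This is a Takabayasi string model, $\rho=(1+W)\lambda$ with $W=1$, and $t\partial_{t}$ is a homothety.
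The discrepancy comes from the last algebraic equation of that section, in which the term containing
$1/(1+W)$ should have the opposite sign.

\section{Conclusions.}

Every expanding non-tilted model of type $\mathrm{VI}_{h}$ with $h<0$, in vacuum or with
$2/3<\gamma\leq2$, converges to one SS solution. For type $\mathrm{III}$ we have $\gamma_{h}=1$. The
restriction to negative pressure found in \cite{B} is thus exactly the range in which the fluid remains
dynamically significant, and for $\gamma\geq1$ all type $\mathrm{III}$ models tend to a vacuum state.
For the exceptional models the corresponding threshold is $\gamma=10/9$, as conjectured in \cite{HHW}.
At every limit point $\Sigma_{+}=-\nu kA<0$, so the ratio of shear to expansion never tends to zero
and none of these models isotropizes.

The convergence proved here is that of the Hubble-normalized variables, which is the usual meaning of
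asymptotic self-similarity \cite{WE}. We have not treated tilted fluids, the global dynamics of the
string models, or the approach to the initial singularity.

\end{document}
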